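\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\GN}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\XX}{\mathfrak X}
\newcommand{\bS}{\mathbf S}
\newcommand{\bD}{\mathbf D}
\newcommand{\bU}{\mathbf U}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
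\DeclareMathOperator{\diag}{diag}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Groups whose orders have bounded prime exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact formulas for the number of groups of order $n$ are known for squarefree $n$, for cubefree $n$, and for a few other factorisation types. We prove that for every $k$ there is a single finite formula, of the same kind as H\"older's squarefree formula, that holds for all $k$-free $n$. Its ingredients are divisibility conditions and point counts over finite fields, each point count involving only one prime. Given the factorisation of $n$, it can be evaluated in expected time $n^{1/4+o(1)}$. We also show that isomorphism of solvable groups of $k$-free order $n$ can be decided with $(\log n)^{O(1)}$ group operations and discrete logarithms.
\end{abstract}

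\maketitle

\section{Introduction}

\noindent Let $\GN(n)$ be the number of isomorphism types of groups of order $n$. The problem of finding this number, and of recognising the groups it counts, goes back to Cayley; see Blackburn-Neumann-Venkataraman \cite{BNV} for its history. The model for an answer is H\"older's formula \cite{Hol} for squarefree $n$,
\begin{equation}\label{eqHolder}
\GN(n)=\sum_{d\mid n}\ \prod_{q\mid (n/d)}\frac{q^{c(q,d)}-1}{q-1},
\end{equation}
where $q$ runs over primes and $c(q,d)$ is the number of primes $p\mid d$ with $q\mid (p-1)$.

Dietrich-Eick-Pan \cite{DEP} gave formulas and identification algorithms for the orders with at most four prime factors, and Eick-Moede \cite{EM} enumerated the groups of order $p^aq$ with $a\leq 5$. Recently, Dietrich-Jefferies \cite{DJ} found a formula for all cubefree orders. These results rest on explicit knowledge of the possible Sylow subgroups and their automorphism groups, which is not available for large exponents. For prime powers, Higman \cite{Hig} conjectured that $\GN(p^a)$ is a polynomial on residue classes (PORC) for each $a$. Du Sautoy \cite{dS} related the enumeration of $p$-groups to point counts on varieties, and certain natural families of $p$-groups have counts that are not PORC, see \cite{dSVL,dSL}. One should therefore expect point counts in any general formula.

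The aim of this paper is to show that point counts are essentially the only new ingredient that is needed. To see the form of the result, expand the numerators in \eqref{eqHolder}. Then $\GN(n)$ becomes a sum over all ways of labelling the primes $q\mid n$ by $A$, $B$, or $C$. These labels have the weights $1$, $1/(q-1)$, and $-1/(q-1)$, and each pair $(p,q)$ with labels $(A,B)$ and $q\mid(p-1)$ contributes a factor $q$. We prove that for every $k$ there is such a formula, with finitely many labels, for all \emph{$k$-free} orders, that is, orders not divisible by the $k$-th power of a prime. It includes the non-solvable groups and allows any number of prime divisors. In particular, every factorisation type is covered.

The same description of the groups leads to an isomorphism test. Dietrich-Wilson gave polynomial-time tests for permutation groups of cubefree order \cite{DW1} and for abelian and metacyclic groups of almost all orders \cite{DW2}. Barrera Acevedo-Dietrich-Horn \cite{BDH} compute canonical labellings of solvable groups. Our test applies to all solvable groups of $k$-free order, and its cost is polynomial in $\log n$ if discrete logarithms are available.

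The results are stated in Section~\ref{secMR}. Section~\ref{secCount} proves the formula and Section~\ref{secAlg} treats the algorithms.

\section{Main results}\label{secMR}

\noindent Throughout, $k\geq 2$ is fixed, $N=k!$, and $p,q$ denote primes. \emph{Bounded} means bounded in terms of $k$, and all implied constants may depend on $k$.

\subsection{Enumeration}

For every prime $q$ choose an element $\rho_q\in\F_q^\ast$ of order $\gcd(N,q-1)$. The \emph{link} $\ell(p,q)$ of two distinct primes is $0$ if $q\nmid(p^N-1)$. Otherwise it is the pair $(e,j)$, where $q^e=\gcd(p^N-1,q^k)$ and $j\geq0$ is minimal with $p\equiv\rho_q^j\bmod q$. There are only finitely many possible links.

\begin{definition}\label{defCF}
A \emph{point count} is a function on primes of the form
\[p\mapsto\big|\{x\in\F_{p^N}^m : f(x_1,\ldots,x_m,x_1^p,\ldots,x_m^p,\rho_p)=0\text{ for all }f\in\mathcal F\}\big|,\]
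where $m\geq0$ and the finite set $\mathcal F$ of integer polynomials do not depend on $p$. A \emph{counting function} is a linear combination of point counts whose coefficients are rational functions of $p$, defined over $\Q$ and without poles at primes.
\end{definition}

Since $x\mapsto x^p$ is $\F_p$-linear, a point count is the number of $\F_p$-solutions of a system of polynomial equations whose size and degrees are bounded independently of $p$.

\begin{theorem}\label{thMain}
For every $k$ there is a finite set $\mathcal S$ and, for each $s\in\mathcal S$,
\begin{itemize}
\item a rational number $c_s$, an integer $t=t_s\geq0$, and a polynomial $g_s\in\Q[X_1,\ldots,X_t]$,
\item a finite set $\mathcal L_s$ of labels,
\item counting functions $w_s(i,a,\lambda;\,\cdot\,)$ for $0\leq i\leq t$, $0\leq a<k$, and $\lambda\in\mathcal L_s$,
\item integers $e_s(\lambda,\mu,\ell)\geq0$ for all $\lambda,\mu\in\mathcal L_s$ and all links $\ell$,
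\end{itemize}
such that, for every $k$-free $n$ and every choice of the $\rho_q$,
\begin{equation}\label{eqMain}
\GN(n)=\sum_{s\in\mathcal S}c_s\sum_{(p_1,\ldots,p_t)}\ \sum_{(\lambda_p)_{p\mid n}}\ \prod_{p\mid n}w_s(i_p,a_p,\lambda_p;p)\prod_{\substack{p,q\mid n\\ p\neq q}}q^{e_s(\lambda_p,\lambda_q,\ell(p,q))}.
\end{equation}
The second sum is over the tuples of distinct prime divisors of $n$ for which $g=g_s(p_1,\ldots,p_t)$ is a positive integer dividing $n$. The third sum is over all labellings of the prime divisors of $n$ by elements of $\mathcal L_s$. The exponents $a_p$ are defined by $n/g=\prod_p p^{a_p}$; moreover, $i_p=i$ if $p=p_i$, and $i_p=0$ otherwise.
\end{theorem}

The primes $p_1,\ldots,p_t$ are characteristics of composition factors of Lie type; all solvable groups are counted by terms with $t=0$. If the exponents of $n$ are fixed, then \eqref{eqMain} has boundedly many terms. This gives an analogue of \cite[Theorem 2.1]{DEP} for every factorisation type.

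\begin{corollary}
Fix positive integers $b_1,\ldots,b_m<k$. For $n=q_1^{b_1}\cdots q_m^{b_m}$ with distinct primes $q_i$, the number $\GN(n)$ is given by a fixed finite sum
\[\GN(n)=\sum\nolimits_j\Delta_j\, f_{j1}(q_1)\cdots f_{jm}(q_m).\]
Here the $f_{ji}$ are counting functions, and each $\Delta_j$ is the indicator of a Boolean combination of conditions of the forms $\ell(q_u,q_v)=\ell$ and $g(q_1,\ldots,q_m)\mid n$, with $g$ a rational polynomial.
\end{corollary}

\subsection{Algorithms}

In part b) below, a solvable group is given by a polycyclic sequence with prime relative orders, and a \emph{group operation} is the computation of the normal form of a product.

\begin{theorem}\label{thAlg}
For every $k$ there are Las Vegas algorithms for the following tasks.
\begin{itemize}
\item[a)] Given the factorisation of a $k$-free integer $n$, compute $\GN(n)$ in expected time
\[2^{O(\omega)}\,p_\ast^{1/2}\,(\log n)^{O(1)},\]
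where $\omega$ is the number of prime divisors of $n$ and $p_\ast$ is the largest prime whose square divides $n$ (or $1$ if there is none). This is at most $n^{1/4+o(1)}$, and it is polynomial in $\log n$ for almost all $k$-free $n$.
\item[b)] Decide whether two solvable groups of $k$-free order $n$ are isomorphic, using an expected number of $(\log n)^{O(1)}$ bit operations, group operations, and discrete logarithms in the fields $\F_{p^N}$ with $p\mid n$.
\end{itemize}
\end{theorem}

The discrete logarithms in b) are unlikely to be avoidable. Let $g\in\F_p^\ast$ have order $q$ and let $a,b,c\in\F_q^\ast$. The groups of order $p^2q$ defined by the actions $\diag(g,g^a)$ and $\diag(g^b,g^c)$ on $C_p^2$ are isomorphic if and only if $c=a^{\pm1}b$. An equally fast test without discrete logarithms would thus solve the decisional Diffie-Hellman problem.

We prove that the finite data in Theorem~\ref{thMain} exist, but we do not tabulate them; they are built into the algorithm for each $k$. The constants are very large, so our results do not replace \cite{DEP,DJ} in practice. We also make no claim that the weights $w_s$ are PORC.

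\section{Counting results}\label{secCount}

\noindent We write each group as a fibre product with one factor for each prime, and show that the factors interact only through linear equations for characters of an abelian group. We then count with the Cauchy-Frobenius Lemma, as Higman \cite{Hig} did for $p$-groups; its application to permutations of eigenspaces appears for $\GL_2(p)$ in \cite{DJ}. The remaining work is to make the contribution of each prime $p$ uniform in $p$.

We write $\Z_p$ for the $p$-adic integers, $\OO_p$ for the unramified extension of $\Z_p$ of degree $N$, and $\phi$ for its Frobenius automorphism. A $p$-group of class less than $p$ is identified, as a set, with its Lie ring under the Lazard correspondence, see \cite[Chapter 10]{Khu}.

\subsection{Reduction to extensions by $p$-groups}

A \emph{type} is a Dynkin diagram, possibly disconnected, with fewer than $k$ positive roots, together with an automorphism of the diagram. A type and a prime $p$ determine a simply connected semisimple group scheme $\bS$ over $\Z_p$: its points are those points of the Chevalley group over $\OO_p$ that are fixed by the product of $\phi$ and the diagram automorphism. The order of $\bS(\F_p)$ is a polynomial in $p$.

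By the classification of finite simple groups, a non-abelian simple group of $k$-free order has a bounded outer automorphism group, and it has bounded order or is the central quotient of some $\bS(\F_p)$. By \cite[Chapters 2 and 6]{GLS} and \cite{LS}, we can fix $B_0>\max(k,7)$ such that the following hold for all non-empty types and all $p>B_0$.
\begin{itemize}
\item[(S1)] The group $\bS(\F_p)$ is perfect, has trivial Schur multiplier and a centre of order at most $B_0$, and determines $p$ and the type.
\item[(S2)] Every representation of $\bS(\F_p)$ of dimension less than $k$ in characteristic different from $p$ is trivial.
\end{itemize}
We call a group \emph{semisimple} if it is a quotient, by a central subgroup, of a direct product of groups $\bS(\F_p)$ with $p>B_0$. The trivial group is allowed.

Now fix $B\geq B_0$, large enough for Lemma~\ref{lemStruct} and Proposition~\ref{propLevi}, and let $\pi$ be the set of primes up to $B$. Write $G^\circ=O^\pi(G)$ for the subgroup generated by the $\pi'$-elements of $G$. Note that $\pi$-groups of $k$-free order have bounded order.

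\begin{lemma}\label{lemStruct}
Let $G$ have $k$-free order and let $F=\prod_{p>B_0}O_p([G^\circ,G^\circ])$. If $B$ is sufficiently large in terms of $k$, then $G^\circ/F=T\times E$, where $T$ is an abelian $\pi'$-group and $E$ is semisimple.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the class of groups $A$ such that $A/Z(A)$ is semisimple with trivial centre. A subdirect product of non-abelian simple groups is isomorphic to the direct product of some of them, so $\mathcal R$ is closed under subdirect products. We claim that for every chief factor $M$ of $G$, the image $\Gamma^\circ$ of $G^\circ$ in $\Gamma=G/C_G(M)$ lies in $\mathcal R$.

If $M$ is neither semisimple nor a $p$-group with $p>B_0$, then $|M|$ is bounded independently of $B$, and so $\Gamma^\circ=1$ for large $B$. If $M$ is semisimple, then it has bounded index in $\Gamma$, so $\Gamma^\circ$ is $1$ or $M$. In the remaining case $\Gamma\leq\GL_d(p)$ with $d<k$, $p>B_0$, and $O_p(\Gamma)=1$. By Larsen-Pink \cite[Theorem 0.2]{LP}, there are normal subgroups $\Gamma_2\leq\Gamma_1$ of $\Gamma$ such that $\Gamma_2$ is an abelian $p'$-group, $\Gamma_1/\Gamma_2$ is a direct product of simple groups of Lie type in characteristic $p$, and $[\Gamma:\Gamma_1]$ is bounded in terms of $d$. Since $\Gamma$ permutes the eigenspaces of $\Gamma_2$, the index of $C_\Gamma(\Gamma_2)$ is at most $d!$. Thus $\Gamma^\circ$ is a normal subgroup of $\Gamma_1$ that centralises $\Gamma_2$. This proves the claim.

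The intersection of all $C_G(M)$ is the Fitting subgroup of $G$. Its intersection with $[G^\circ,G^\circ]$ is $F\times Z_1$, where $Z_1$ involves only primes up to $B_0$. Hence $G^\circ/FZ_1\in\mathcal R$. The order of $Z_1$ is bounded independently of $B$, so $Z_1$ is central in $G^\circ$ for large $B$.

Let $Z\leq G^\circ/F$ be the preimage of the centre of $G^\circ/FZ_1$, and let $E$ be the last term of the derived series of $G^\circ/F$. Then $G^\circ/F=EZ$ and $Z$ lies in the second centre. The Three Subgroups Lemma gives $[E,Z]=1$, so $E$ is semisimple by (S1). Let $T=O_{\pi'}(Z)$. Since $G^\circ$ has no nontrivial $\pi$-quotient, $G^\circ/F=TE$. Finally, $[T,T]$ lies in the image of $Z_1$ and $T\cap E\leq Z(E)$; both are therefore $\pi$-groups, and so trivial.
\end{proof}

The quotient $V=(G/F)/T$ is the \emph{top} of $G$. In general, a \emph{top group} is a group $V$ of $k$-free order such that $E=V^\circ$ is semisimple. We always write $W=V/E$; this group has bounded order.

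Let $T$ be an abelian $\pi'$-group with an action of $W$, let $T_p$ be its Sylow $p$-subgroup, and put $H=T\rtimes V$. For $p>B_0$, a \emph{reduced $p$-extension} of $H$ is an epimorphism $X\to H$ whose kernel $Q$ is a $p$-group contained in the derived subgroup of the preimage of $T\times E$. Let $\EE_p(H,a)$ be the set of isomorphism classes over $H$ of reduced $p$-extensions with $|Q||T_p|=p^a$. The group $\Aut(H)$ acts on this set, and inner automorphisms act trivially.

\begin{proposition}\label{propCF}
Let $V$ be a top group, and let $\mathcal A$ be a finite group that acts on $V$ and induces every outer automorphism. Let $n=|V|\prod_{p>B_0}p^{a_p}$ be $k$-free. The number of groups of order $n$ with top $V$ is
\[\frac1{|\mathcal A|}\sum_{\alpha\in\mathcal A}\ \sum_T\frac1{|\Aut(T)|}\sum_{(\mathrm{action},\,\theta)}\ \prod_{p>B_0}\big|\EE_p(T\rtimes V,a_p)^{(\alpha,\theta)}\big|.\]
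Here $T$ runs over the isomorphism types of abelian $\pi'$-groups of order dividing $n/|V|$. The inner sum is over the actions of $W$ on $T$ and the $\theta\in\Aut(T)$ such that $(\alpha,\theta)$ defines an automorphism of $T\rtimes V$. The superscript denotes fixed points.
\end{proposition}

\begin{proof}
Let $G$ have top $V$ and put $H=G/F$. By the Schur-Zassenhaus Theorem, $H/E$ splits over $T$, so $H\cong T\rtimes V$. The group $G$ is the fibre product over $H$ of the reduced $p$-extensions $G/O_{p'}(F)$.

Conversely, let $G$ be a fibre product of reduced $p$-extensions $X_p\to H$. Let $F$ be the product of their kernels and let $G_1\leq G$ be the preimage of $T\times E$. The $p$-part of the image of $F$ in $G_1/G_1'$ does not change if we factor out $O_{p'}(F)$, so it is trivial. Thus $G_1/G_1'=T$. A $\pi$-quotient of $G_1$ is therefore perfect; it is also an image of the nilpotent group $F$, hence trivial. This shows $G_1=G^\circ$ and $G_1'/F=E$. Since $O_p(E)=1$ for $p>B_0$, the subgroup $F$ is the one in Lemma~\ref{lemStruct}.

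It follows that two such fibre products are isomorphic if and only if an isomorphism between their groups $H$ matches the classes of the $X_p$. Both $T$ and $E$ are characteristic in $H$, and the complements to $T$ that contain $E$ are conjugate. So, up to an inner automorphism, such an isomorphism has the form $(\alpha,\theta)\in\mathcal A\times\Aut(T)$. Now apply the Cauchy-Frobenius Lemma to $\mathcal A\times\Aut(T)$, acting on the pairs that consist of an action of $W$ on $T$ and a tuple of classes $([X_p])_p$.
\end{proof}

\subsection{Counting reduced extensions}\label{secLocal}

Fix $H=T\rtimes V$ and $p>B_0$. Write $T=T_p\times T_{p'}$ and $H_p=T_p\rtimes V$. We first isolate the part of an extension that does not involve $T_{p'}$.

\begin{definition}\label{defLocal}
A \emph{local datum} $x$ of size $a<k$ and rank $r$ consists of the following:
\begin{itemize}
\item an epimorphism $f\colon Y\to H_p$ such that $P=f^{-1}(T_p)$ has order $p^a$; we write $L$ for the Lie ring of $P$;
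\item a subgroup $Y_0\leq Y$ with $f(Y_0)=H_p$;
\item a decomposition $L\otimes\OO_p=L_0\oplus\ldots\oplus L_r$ into $\OO_p$-submodules, with $L_i\neq0$ for $i\geq1$.
\end{itemize}
With $L_+=L\cap(L_1+\ldots+L_r)$ and $Y_1=f^{-1}(T_p\times E)$, we require:
\begin{itemize}
\item[(D1)] $\phi$ and all elements of $Y_0$ permute the $L_i$ and fix $L_0$;
\item[(D2)] $Y_0\cap P=L\cap L_0$;
\item[(D3)] the kernel of the natural map $Y_1\to T_p$ is generated by $Y_1'$ and $L_+$.
\end{itemize}
An isomorphism of local data is an isomorphism over $H_p$ that respects $Y_0$ and each $L_i$.
\end{definition}

Since $r<k<p$, all $p$-elements and all $\pi'$-elements of $Y_0$ fix each $L_i$. Thus (D1) defines permutations $\sigma_\phi$ and $\sigma_v$ ($v\in W$) of $\{0,\ldots,r\}$. Let $R$ be the set of triples $(i,j,l)$ such that $[L_i,L_j]$ has a nonzero projection to $L_l$. For an abelian group $A$ write $A^\vee=\Hom(A,\Q/\Z)$, with the contragredient action of $\Aut(A)$. A \emph{linking} of $x$ is a tuple $\chi=(\chi_0,\ldots,\chi_r)$ of pairwise distinct elements of $T_{p'}^\vee$ with
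\begin{equation}\label{eqLink}
\chi_0=0,\qquad p\chi_i=\chi_{\sigma_\phi(i)},\qquad v\chi_i=\chi_{\sigma_v(i)}\quad(v\in W),\qquad\chi_i+\chi_j=\chi_l\quad((i,j,l)\in R).
\end{equation}
For $\sigma\in\Sym(r)$, let $x^\sigma$ and $\chi^\sigma$ have $L_{\sigma(i)}$ and $\chi_{\sigma(i)}$ in position $i$, where $\sigma(0)=0$. As the $\chi_i$ are distinct, this is a free action on the pairs $([x],\chi)$, where $[x]$ is an isomorphism class.

\begin{lemma}\label{lemLocal}
The set $\EE_p(H,a)$ is in bijection with the set of $\Sym(r)$-orbits of pairs $([x],\chi)$, where $x$ is a local datum of size $a$ and any rank $r$, and $\chi$ is a linking of $x$. An isomorphism $(\alpha,\theta)$ of groups $H$ sends $([x],\chi)$ to $([(\alpha,\theta_p)x],\theta\chi)$, where $\theta_p=\theta|_{T_p}$ and $(\alpha,\theta_p)$ acts by composition with $f$.
\end{lemma}

\begin{proof}
Fix an embedding of the $(p^N-1)$-th roots of unity of $\OO_p$ into $\Q/\Z$. Let $X\to H$ be an epimorphism whose kernel is a $p$-group $Q$ with $|Q||T_p|=p^a$, and let $Y$ and $P$ be the preimages of $H_p$ and $T_p$. The group $T_{p'}$ lifts to a subgroup $\tilde T\leq X$, uniquely up to conjugacy by $Q$. Put $Y_0=N_Y(\tilde T)$. By the Frattini argument, $Y_0$ maps onto $H_p$, and by coprimality $Y_0\cap P=C_P(\tilde T)$.

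The group $\tilde T$ is abelian of order prime to $p$, and its composition factors on $L$ have dimension less than $k$. So $L\otimes\OO_p$ is the direct sum of the fixed submodule $L_0$ and the other nonzero eigenspaces $L_1,\ldots,L_r$ of $\tilde T$. Then (D1) and (D2) hold, and the characters of these eigenspaces satisfy \eqref{eqLink}. Moreover, $L_+=[L,\tilde T]$, and $Y_0\cap Y_1$ centralises $\tilde T$. The preimage of $T\times E$ therefore has abelianisation $\tilde T\times Y_1/\langle Y_1',L_+\rangle$. Hence $X$ is reduced if and only if (D3) holds. Up to isomorphism, the only choice in this construction is the numbering of $L_1,\ldots,L_r$.

Conversely, let $x$ and $\chi$ be given. As $\sigma_\phi^N=1$, each $\chi_i$ is killed by $p^N-1$, so $T_{p'}$ acts on $L_i$ via $\chi_i$. By \eqref{eqLink}, this action commutes with $\phi$, preserves the bracket, and extends to an action of $T_{p'}\rtimes Y_0$ on $P$. The fixed points of $T_{p'}$ form the subgroup $Y_0\cap P$. Put
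\[X=\big(P\rtimes(T_{p'}\rtimes Y_0)\big)\big/\{(u^{-1},u):u\in Y_0\cap P\}.\]
By (D3), the map $f\colon P\to T_p$ kills $L_+$, so it is $T_{p'}$-invariant and $f$ extends to $X\to H$. The two constructions are mutually inverse, and both are compatible with isomorphisms.
\end{proof}

Fix $(\alpha,\theta)$ as in Proposition~\ref{propCF}. A \emph{system} $\XX$ consists of a rank $r<k$, permutations $\sigma_\phi$, $\sigma_v$ ($v\in W$), and $\sigma$ in $\Sym(r)$, and a set $R\subseteq\{0,\ldots,r\}^3$. Its equations are \eqref{eqLink} together with $\theta\chi_i=\chi_{\sigma(i)}$; we do not ask that the $\chi_i$ are distinct. There are boundedly many systems.

For $q\neq p$, the solutions of $\XX$ in $T_q^\vee$ form a $q$-group, which is trivial if $q\in\pi$ or $\ell(p,q)=0$. Suppose $q\notin\pi$ and $\ell(p,q)=(e,j)$. Let $\zeta_q\in\Z_q$ be the root of unity of order prime to $q$ that lifts $\rho_q$. Every solution is killed by $q^e$, and $p\equiv\zeta_q^j\bmod q^e$ by Hensel's Lemma. We may thus replace $p$ by $\zeta_q^j$ in \eqref{eqLink} and add the equations $q^e\chi_i=0$.

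For every system $\XX$ and every link $\ell=(e,j)$, let $q^{h(\XX,\ell)}$ be the number of solutions of these modified equations, and put $h(\XX,0)=0$. We call $h$ the \emph{profile} of $T_q$, with its action of $W$ and $\theta_q$. For $q\in\pi$ the profile is zero. Its values are less than $k^2$, so there are boundedly many profiles.

For a local datum $x$ of rank $r$, a permutation $\sigma\in\Sym(r)$, and a set $I$ of pairs $(i,j)$ with $0\leq i<j\leq r$, let $\XX(x,\sigma,I)$ be the system given by $x$ and $\sigma$, with the triples $(i,0,j)$ for $(i,j)\in I$ added to $R$. These triples say that $\chi_i=\chi_j$.

\begin{proposition}\label{propLocal}
If $h_q$ is the profile of $T_q$, then
\[\big|\EE_p(H,a)^{(\alpha,\theta)}\big|=\sum_{\XX}m_p(\XX)\prod_{q\neq p}q^{h_q(\XX,\ell(p,q))},\qquad\text{where}\quad m_p(\XX)=\frac1{r!}\sum_{([x],I)}(-1)^{|I|}.\]
Here $r$ and $\sigma$ are those of $\XX$, and the last sum is over the classes $[x]$ of size $a$ and rank $r$ and the sets $I$ such that $(\alpha,\theta_p)x\cong x^\sigma$ and $\XX(x,\sigma,I)=\XX$.
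\end{proposition}

\begin{proof}
An orbit in Lemma~\ref{lemLocal} has $r!$ elements. It is fixed if and only if each of its elements satisfies $(\alpha,\theta_p)x\cong x^\sigma$ and $\theta\chi=\chi^\sigma$ for some $\sigma$, which is then unique. Remove the condition that the $\chi_i$ are distinct by inclusion-exclusion over $I$. The remaining equations are linear, so they can be solved separately in each $T_q^\vee$.
\end{proof}

The number $m_p(\XX)$ does not depend on $T_{p'}$. We now remove its dependence on $E_{p'}$, the product of the components of $E$ of characteristic different from $p$.

\begin{lemma}\label{lemInfl}
Pulling back gives a bijection from the classes of local data over $T_p\rtimes(V/E_{p'})$ to those over $T_p\rtimes V$. It preserves the associated systems and commutes with $(\alpha,\theta_p)$ and $\Sym(r)$.
\end{lemma}

\begin{proof}
Given a datum over $T_p\rtimes V$, let $D$ be the last term of the derived series of $f^{-1}(E_{p'})$. By (S2), the group $D$ centralises every chief factor of $Y$ in $P$. It thus induces a $p$-group of automorphisms of $P$; being perfect, it centralises $P$. So $D$ is a perfect central extension of $E_{p'}$ by a $p$-group, and $D\cong E_{p'}$ by (S1). Since $Y_0$ maps onto $H_p$, it contains $D$. Factoring out $D$ is inverse to pulling back.
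\end{proof}

\subsection{Counting top groups}\label{secTop}

Next we describe the top groups by data of bounded size. For a type and $p>B_0$, let $\bD$ be the standard maximal torus of $\bS$ and let $\bD_{\rm ad}$ be that of the adjoint group. Let $C(p)$ be the Hall $\pi$-subgroup of $\bD(\F_p)$. Let $\Omega(p)$ be the Hall $\pi$-subgroup of $\bD_{\rm ad}(\F_p)$, extended by the diagram automorphisms that commute with the one in the type. These diagram automorphisms account for the graph automorphisms, the field automorphisms, and the permutations of isomorphic factors of $\bS(\F_p)$.

By Steinberg's theorem \cite[Section 2.5]{GLS}, every automorphism of $\bS(\F_p)$ is the product of an inner automorphism and an element of $\Omega(p)$. An element of $\bS(\F_p)$ induces an automorphism in $\Omega(p)$ if and only if it lies in $C(p)$. The \emph{torus pair} of $\bS(\F_p)$ is the conjugation map $C(p)\to\Omega(p)$ together with the action of $\Omega(p)$ on $C(p)$. If the central quotient of $\bS(\F_p)$ has $k$-free order, then both groups have bounded order, so only finitely many isomorphism types of torus pairs occur.

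Let $\tilde E=\prod_{i=1}^t\bS_i(\F_{p_i})$ with non-empty types and distinct primes $p_i>B_0$, and suppose $\tilde E^\circ=\tilde E$. Let $\partial\colon C\to\Omega$ be the product of the $t$ torus pairs. A \emph{skeleton} is a $\pi$-group $V_0$ with homomorphisms
\[C\xrightarrow{\ \iota\ }V_0\xrightarrow{\ \kappa\ }\Omega\qquad\text{such that}\qquad\kappa\iota=\partial\quad\text{and}\quad\iota(\kappa(v)c)=v\iota(c)v^{-1}\quad(v\in V_0,\ c\in C).\]
An isomorphism of skeleta is a pair $(\beta,z)$, where $\beta\colon V_0\to V_0'$ is an isomorphism and $z\in\Omega$, such that $\kappa'(\beta(v))=z\kappa(v)z^{-1}$ and $\iota'(zc)=\beta(\iota(c))$. These notions involve only the torus pairs, and not the primes.

\begin{lemma}\label{lemSkel}
The rule $V=(\tilde E\rtimes V_0)/\{(c^{-1},\iota(c)):c\in C\}$ gives a bijection from the isomorphism classes of skeleta to the isomorphism classes of finite groups $V$ such that $V^\circ$ has universal central extension $\tilde E$. We have $|V|=|V_0||\tilde E|/|C|$, and the automorphisms of the skeleton induce every outer automorphism of $V$.
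\end{lemma}

\begin{proof}
The elements $(c^{-1},\iota(c))$ form a subgroup that centralises $\tilde E$ and is normalised by $V_0$, so $V$ is defined. The image of $\tilde E$ in $V$ is $V^\circ$, and the kernel of $\tilde E\to V$ is $\ker\iota\leq Z(\tilde E)$. The group $V_0$ embeds into $V$ as the preimage of $\Omega$ under $V\to\Aut(\tilde E)$.

Conversely, given $V$ and a covering $\tilde E\to V^\circ$, define $V_0$ as this preimage. Since $\Aut(\tilde E)={\rm Inn}(\tilde E)\Omega$, we have $V=V^\circ V_0$. The preimage of $V_0$ in $\tilde E$ is $C$, so $V_0$ is a skeleton that defines $V$. Finally, an isomorphism $V\to V'$ induces an automorphism of $\tilde E$, which lies in $\Omega$ after composing with an inner automorphism. The isomorphisms with this property are exactly those induced by isomorphisms of skeleta.
\end{proof}

\subsection{A Levi decomposition}

An extension of $\bS(\F_p)$ by a $p$-group need not split, even for large $p$; an example is $\bS(\Z/p^2)$. We show that the extensions relevant to us split after pulling back to $\bS(\Z_p)$. For related results on algebraic groups see McNinch \cite{McN1,McN2}. Cohomology of profinite groups is continuous cohomology.

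Let $\bU$ and $\bU^-$ be the standard opposite maximal unipotent subgroups of $\bS$, and let $\fu\leq\fs$ be the Lie algebras of $\bU$ and $\bS$ over $\F_p$. Let $K_m$ be the kernel of $\bS(\Z_p)\to\bS(\Z/p^m)$. The group $K=K_1$ is a uniform pro-$p$ group with $K^{p^m}=K_{m+1}$ and $K_m/K_{m+1}\cong\fs$. For large $p$, the $\bS(\F_p)$-conjugates of $\fu$ span $\fs$.

\begin{proposition}\label{propLevi}
If $p$ is sufficiently large in terms of $k$, and $M$ is a simple $\F_p\bS(\F_p)$-module of dimension less than $k$, then $H^1(\bS(\Z_p),M)=H^2(\bS(\Z_p),M)=0$.
\end{proposition}

\begin{proof}
Write $S=\bS(\F_p)$, $U=\bU(\F_p)$, and $D=\bD(\F_p)$. We use two facts about an irreducible module $M_\lambda$ of highest weight $\lambda$ in characteristic $0$.
\begin{itemize}
\item[(i)] The weight $0$ does not occur in $H^1(\fu,M_\lambda)$ or $H^2(\fu,M_\lambda)$.
\item[(ii)] Every weight-preserving $\fu$-homomorphism $\fu\to M_\lambda$ extends to an $\fs$-homomorphism $\fs\to M_\lambda$.
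\end{itemize}
For (i), Kostant's theorem \cite{Kos} says that the weights of $H^i(\fu,M_\lambda)$ are $z(\lambda+\delta)-\delta$, where $\delta$ is half the sum of the positive roots and $z$ has length $i$ in the Weyl group. Such a weight is zero only if $z=1$. Fact (ii) follows by Frobenius reciprocity from the fact that the bundle defined by $\fu^\ast$ on the full flag variety, which is the tangent bundle, has $\fs$ as its space of sections, see \cite{Bott,Dem}.

Now let $M$ be a simple $\F_pS$-module of dimension at most $3k^2$. By Steinberg \cite[Section 13]{Ste}, the module $M\otimes\overline\F_p$ is a sum of irreducible $\bS$-modules with $p$-restricted highest weights $\lambda$. The dimension of such a module exceeds each coefficient of $\lambda$, so $\lambda$ lies in a finite set independent of $p$. For large $p$, these modules are therefore the reductions of the $M_\lambda$, the group $U$ acts on them by the exponential of the action of $\fu$, and (i) and (ii) remain true, with $S$-equivariant extensions in (ii). A weight is trivial on $D$ only if it lies in the image of $p\gamma-1$ on the weight lattice, where $\gamma$ is an isometry. So, for large $p$, distinct weights of bounded size give distinct characters of $D$.

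\smallskip
\noindent\emph{Step 1: $H^1(S,M)=0$.} Restriction embeds $H^1(S,M)$ into $H^1(U,M)^D$. The Lazard correspondence for $M\rtimes U$ gives a bijection from the latter to $H^1(\fu,M)^D$, which is zero by (i). By induction on the composition length, $H^1(S,M)=0$ for all modules of dimension at most $3k^2$. From now on $M$ is simple of dimension less than $k$.

\smallskip
\noindent\emph{Step 2: every $c\in H^2(S,M)$ inflates to zero on $\bS(\Z_p)$.} Let $\tilde U$ be the preimage of $U$ in the extension defined by $c$. Multiplication by $p$ in the Lie ring of $\tilde U$ induces a $UD$-homomorphism $\tau_c\colon\fu\to M$. As $\tau_c(u)$ is the $p$-th power of any lift of $u$, the map $c\mapsto\tau_c$ is additive and natural in $M$.

If $\tau_c=0$, then the Lie ring of $\tilde U$ is an $\F_p$-algebra. Its class lies in $H^2(\fu,M)^D=0$, so $\tilde U$ splits over $M$. As $U$ is a Sylow $p$-subgroup of $S$, we get $c=0$. Thus $\tau_c$ determines $c$.

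For the class $c_0\in H^2(S,\fs)$ of $\bS(\Z/p^2)$, the map $\tau_{c_0}$ is the inclusion $\fu\to\fs$. By (ii), any $\tau_c$ extends to an $S$-homomorphism $\varepsilon\colon\fs\to M$; this is a linear condition, so $\varepsilon$ can be taken over $\F_p$. Hence $c=\varepsilon_\ast c_0$, and $c_0$ inflates to zero.

\smallskip
\noindent\emph{Step 3: $K$ acts trivially on every continuous $\F_p\bS(\Z_p)$-module of dimension less than $p$.} The elements of $\bU(\Z_p)$ act as unipotent matrices, so their $p$-th powers act trivially. The conjugates of these powers generate the Frattini quotient $K/K^p\cong\fs$, and hence $K$. A $1$-cocycle with values in $M$ defines a module of dimension $\dim M+1$, so it factors through $S$. Now Step~1 gives $H^1(\bS(\Z_p),M)=0$.

\smallskip
\noindent\emph{Step 4: $H^2(\bS(\Z_p),M)=0$.} Let $X$ be an extension of $\bS(\Z_p)$ by $M$. The preimage $\tilde K$ of $K$ is a central extension. Since $K$ is uniform, $H^2(K,\F_p)=\Lambda^2H^1(K,\F_p)$ by Lazard \cite[V.2.2]{Laz}. So $\tilde K$ is pulled back from an extension of $K/K^p$ defined by an alternating bilinear map, and such an extension has exponent $p$. Thus $\tilde K/\tilde K^p$ is an extension of $\fs$ by $M$ of exponent $p$.

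Its Lie ring is an $\F_p$-module for $X/M=\bS(\Z_p)$ of bounded dimension, so $K$ acts trivially on it by Step~3. Hence $\tilde K/\tilde K^p$ is abelian and is an $S$-module. It splits over $M$ by Step~1, applied to $\Hom(\fs,M)$. So $M$ has a complement in $\tilde K$ that is normal in $X$. This means that the class of $X$ is inflated from $S$, and it is zero by Step~2.
\end{proof}

\subsection{Counting definable sets}

We use first-order formulas in the language of rings with one automorphism and two constants. They are interpreted in $\OO_p/p^k$, with the automorphism $\phi$ and the constants $p$ and $\zeta_p$. The next lemma is a consequence of the following known results. In the first two, formulas are in the Denef-Pas language (valued field, residue field, value group, angular component) with a constant for a uniformiser, and $p$ is large in terms of the formula.
\begin{itemize}
\item (Pas \cite{Pas}) Every formula is equivalent in $\Q_p$, uniformly in $p$, to a Boolean combination of residue field formulas in the angular components of polynomials and value group formulas in their valuations.
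\item (Cluckers-Loeser \cite[Section 9]{CL}) The subsets of $\Z_p^m$ and $\F_p[[\varpi]]^m$ defined by the same formula, with the same residue field parameters, have the same Haar measure.
\item (Kiefe \cite{Kie}) Every ring formula is equivalent, in all large finite fields, to a fixed Boolean combination of formulas $\exists y\,(f(x,y)=0)$, where $f$ is an integer polynomial and $y$ is a single variable.
\end{itemize}

\begin{lemma}\label{lemDef}
Let $\Phi(x_1,\ldots,x_m)$ be a fixed formula.
\begin{itemize}
\item[a)] The number of solutions of $\Phi$ in $(\OO_p/p^k)^m$ is a counting function of $p$.
\item[b)] Given $\OO_p/p^k$ and a tuple $x$, one can decide in time $(\log p)^{O(1)}$ whether $\Phi(x)$ holds.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $p$ is large. Indeed, for a fixed prime $p_0$ and integer $c$, the equations $p_0=0$ and $\rho_p=c$ define a point count supported at $p_0$, so a counting function may be changed arbitrarily at finitely many primes.

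Let $y$ generate $\F_{p^N}$ over $\F_p$. Let $b$ be the tuple over $\F_p$ that lists the coefficients of the minimal polynomial of $y$ and the coordinates of $y^p$ in the basis $1,y,\ldots,y^{N-1}$. For every monic lift $g$ of that polynomial, $\OO_p\cong\Z_p[X]/(g)$. By Hensel's Lemma, $\phi$ and $\zeta_p$ are definable from $g$, $b$, and $\rho_p$. Thus $\Phi$ becomes a Denef-Pas formula in $(g,x)$ with residue field parameters $(b,\rho_p)$. By the theorems of Pas and Kiefe, deciding it requires only evaluating fixed polynomials, fixed Presburger conditions on their valuations, and tests whether polynomials of bounded degree have a root in $\F_p$. The last are done by computing a gcd with $X^p-X$. This proves b).

For a), compare the measures of the sets of pairs $(g,x)$ over $\Z_p$ and over $\F_p[[\varpi]]$. This shows that $\Phi$ has the same number of solutions in $\OO_p/p^k$ as in $\F_{p^N}[\varpi]/(\varpi^k)$, where $\varpi$ replaces the constant $p$. The latter is the number of $\F_p$-solutions $x$ of a fixed ring formula with parameters $(b,\rho_p)$, to which we apply Kiefe's theorem. Unless $f(x,\cdot)$ vanishes identically, it has boundedly many roots, so the indicator of the existence of a root is a rational polynomial in their number. Products of numbers of roots are numbers of solutions of systems in more variables. So our number is a fixed rational linear combination of numbers of $\F_p$-solutions of polynomial equations with parameters $(b,\rho_p)$.

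Finally, average over the generators $y$, whose number is a polynomial in $p$. After adding variables for the conjugates of $y$ and for the inverse of its discriminant, the relation between $y$ and $b$ is given by equations as in Definition~\ref{defCF}.
\end{proof}

\subsection{Group enumeration}

\begin{proof}[Proof of Theorem~\ref{thMain}]
\emph{Step 1: the set $\mathcal S$.} An element $s\in\mathcal S$ consists of the following:
\begin{itemize}
\item an integer $t<k$ and $t$ non-empty types;
\item $t$ torus pairs from a fixed list of representatives of those that occur;
\item a representative $V_0$ of an isomorphism class of skeleta of $k$-free order for the product of these pairs;
\item an element $\alpha$ of the automorphism group $\mathcal A$ of this skeleton.
\end{itemize}
This set is finite. Put $c_s=1/(t!\,|\mathcal A|)$ and let $g_s$ be the polynomial with
\[g_s(p_1,\ldots,p_t)=\frac{|V_0|}{|C|}\prod\nolimits_{i=1}^t|\bS_i(\F_{p_i})|.\]
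We say that $p$ \emph{fits} position $i$ if $p>B_0$, if $\bS_i(\F_p)^\circ=\bS_i(\F_p)$, and if there is an isomorphism $\nu_i$ from the $i$-th torus pair of $s$ to that of $\bS_i(\F_p)$.

A top group has fewer than $k$ non-abelian composition factors, as each has even order. Fix one $\nu_i$ for each combination of prime, type, and torus pair. By Lemma~\ref{lemSkel}, every top group then arises exactly $t!$ times from a choice of types, torus pairs, skeleton, and a tuple of distinct fitting primes. So $\GN(n)$ is the sum, over all $s$ and all such tuples with $g_s(p_1,\ldots,p_t)\mid n$, of $c_s$ times the summand for $\alpha$ in Proposition~\ref{propCF}. This summand is read as $0$ if $a_p\neq0$ for some $p\leq B_0$. For a fixed tuple of primes and types, the total does not depend on the $\nu_i$, so we may average over them.

\smallskip
\noindent\emph{Step 2: labels and weights.} A label is a pair $\lambda=(\XX,h)$ of a system and a profile. Put
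\[e_s\big((\XX,h),(\XX',h'),\ell\big)=h'(\XX,\ell).\]
For $p>B_0$ define
\begin{equation}\label{eqWeight}
w_s(i,a,(\XX,h);p)=\sum_{T_p}\frac1{|\Aut(T_p)|}\sum_{(\mathrm{action},\,\theta_p)}m_p(\XX).
\end{equation}
Here $T_p$ runs over the abelian groups of order dividing $p^a$, with $T_p=1$ if $p\in\pi$. The inner sum is over the actions of $W$ and the $\theta_p$ that are compatible with $\alpha$ and have profile $h$. If $i>0$, then we average \eqref{eqWeight} over $\nu_i$, and the weight is $0$ if $p$ does not fit position $i$. The group $V/E_{p'}$ is $W$ if $i=0$, and otherwise it is determined by $s$, $p$, and $\nu_i$. So, by Lemma~\ref{lemInfl}, the weight depends on no prime other than $p$. For $p\leq B_0$, the weight is $1$ if $i=a=0$ and $\lambda$ is the label with $r=0$, $R=\emptyset$, and $h=0$; otherwise it is $0$.

Now insert Proposition~\ref{propLocal} into Proposition~\ref{propCF}. The group $T$, its action, and $\theta$ are chosen independently at each prime. Expanding the product over $p$ and collecting terms with equal systems and profiles gives \eqref{eqMain}. It remains to show that \eqref{eqWeight} is a counting function, and for this we may assume $p>B$.

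\smallskip
\noindent\emph{Step 3: coordinates for local data.} Let $\bS=\bS_i$ if $i>0$, and $\bS=1$ otherwise. The $\pi$-parts of the two tori lift uniquely to $\Z_p$, so $V_0$ acts on $\bS(\Z_p)$. Put $\Lambda=\bS(\Z_p)\rtimes V_0$ and $\bar V=V/E_{p'}$. The automorphism $\alpha$ lifts to $\Lambda$. By Lemma~\ref{lemSkel}, there is an epimorphism $\Lambda\to\bar V$ whose kernel $J$ is the direct product of $K$ and a finite $\pi$-group.

As $p\nmid|V_0|$, Proposition~\ref{propLevi} gives $H^1(\Lambda,M)=H^2(\Lambda,M)=0$ for all $\F_p\bar V$-modules $M$ of dimension less than $k$. Consider a local datum over $T_p\rtimes\bar V$. By induction along a chief series of $Y_0$ through $Y_0\cap\ker f$, the map $\Lambda\to\bar V$ lifts to a homomorphism $\Lambda\to Y_0$, and any two lifts are conjugate under $Y_0\cap\ker f$. Conjugation by such an element is an automorphism of the datum. If $\jmath\colon J\to P$ is the restriction of a lift, then
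\begin{equation}\label{eqY}
Y\cong(P\rtimes\Lambda)/\{(\jmath(u)^{-1},u):u\in J\},
\end{equation}
and $Y_0$ is the image of $(L\cap L_0)\rtimes\Lambda$.

Accordingly, a \emph{frame} on an abelian group $A$ of order $p^a$ consists of:
\begin{itemize}
\item a nilpotent Lie bracket on $A$, defining a Lie ring $L$ and a group $P$;
\item a continuous action of $\Lambda$ on $P$ and a continuous $\Lambda$-equivariant homomorphism $\jmath\colon J\to P$, such that each $u\in J$ acts as conjugation by $\jmath(u)$;
\item a decomposition $A\otimes\OO_p=L_0\oplus\ldots\oplus L_r$ with $L_1,\ldots,L_r\neq0$, such that $\phi$ and $\Lambda$ permute the summands and fix $L_0$, and $L\cap L_0$ is a subring containing $\jmath(J)$;
\item a $\Lambda$-equivariant epimorphism $A\to T_p$ whose kernel is spanned by $[L,L]$, $L_+$, $\jmath(J)$, and the elements $uy-y$ with $u\in\bS(\Z_p)$ and $y\in A$.
\end{itemize}
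The last condition is (D3), because $\bS(\Z_p)$ is topologically perfect. Every frame defines a local datum by \eqref{eqY}. By the existence and conjugacy of lifts, the classes of local data with additive group $A$ correspond to the $\Aut(A)$-orbits of frames. The operations $(\alpha,\theta_p)$ and $\sigma$ act on frames and commute with $\Aut(A)$. Hence the sum over $[x]$ in $m_p(\XX)$ can be replaced by
\begin{equation}\label{eqFrames}
\sum_A\frac1{|\Aut(A)|}\sum_{(\xi,\gamma)},
\end{equation}
where $\xi$ is a frame on $A$ and $\gamma\in\Aut(A)$ satisfies $(\alpha,\theta_p)\xi=\gamma\,\xi^\sigma$. Indeed, each fixed orbit contributes exactly $|\Aut(A)|$ pairs $(\xi,\gamma)$.

\smallskip
\noindent\emph{Step 4: definability.} Fix $I$ and the partitions that describe $A$ and $T_p$. Then $|\Aut(A)|$ and $|\Aut(T_p)|$ are polynomials in $p$. The number of isomorphisms $\nu_i$ is the same for all fitting primes. By Lemma~\ref{lemDef}a), it suffices to describe the tuples $(\nu_i,\mathrm{action},\theta_p,\xi,\gamma)$ occurring in \eqref{eqWeight} and \eqref{eqFrames} by one formula.

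We record additive and biadditive maps by their $\OO_p$-linear extensions, and the decomposition by its projections. This gives boundedly many matrices over $\OO_p/p^k$, and each map is represented by a fixed power of $p$ many matrices. Since $P$ has exponent dividing $p^{k-1}$, both $\jmath$ and the action of $\Lambda$ are trivial on $K_k$. By the Lazard correspondence, $\jmath$ is then given by an additive map from the Lie ring of $K/K_k$ to $A$. The isomorphism $\nu_i$ is a bounded list of diagram automorphisms and torus elements of bounded order. It is onto if no further torus element has order dividing a suitable fixed integer.

Only the action of $\bS(\Z/p^k)$ on $A$ needs more care. Its restrictions to $\bU(\Z/p^k)$ and $\bU^-(\Z/p^k)$ are, after taking logarithms, additive maps from the Lie rings of these groups to $\End(A)$. We record these two maps. The group $\bS(\F_p)$ is a product of boundedly many factors $\bU(\F_p)$ and $\bU^-(\F_p)$; this follows from the Bruhat decomposition, see \cite{LiP}. Each $K_m/K_{m+1}$ is a sum of at most $\dim\fs$ conjugates of $\fu$. So there is a bounded $b$ such that every element of $\bS(\Z/p^k)$ is a product of $b$ elements of $\bU(\Z/p^k)\cup\bU^-(\Z/p^k)$. The two maps therefore extend to an action if and only if they respect all relations of length at most $3b$ among such elements. This is a first-order condition, and it makes the action definable.

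The other conditions on a frame are now first-order, since the span of a subset of $A$ consists of the linear combinations of fewer than $k$ of its elements. The same holds for the conditions that prescribe the system and the profile: the latter prescribe the composition lengths, all less than $k^2$, of finitely many definable modules. This completes the proof.
\end{proof}

\section{Evaluation and identification}\label{secAlg}

\subsection{Evaluating the formula}

\begin{proof}[Proof of Theorem~\ref{thAlg}{\rm a)}]
For each $p\mid n$, find $\rho_p$ and a model of $\F_{p^N}$ by random search. Once the weights are known, \eqref{eqMain} has $2^{O(\omega)}$ terms, each with $(\log n)^{O(1)}$ bits. The weights for $p\leq B$ are stored in a table. By Harvey \cite[Theorem 1.3]{Har} and inclusion-exclusion, the $\F_p$-solutions of a polynomial system of bounded size and degree can be counted in time $p^{1/2}(\log p)^{O(1)}$. We use this if $p^2\mid n$.

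If $p>B$ and $p^2\nmid n$, then we evaluate \eqref{eqWeight} directly. For $a_p=0$, the only question is whether $p$ fits its position, and Lemma~\ref{lemDef}b) decides this. For $a_p=1$ we have $i_p=0$, and there are two cases. If $T_p=1$, then $r=1$ and the local data are the boundedly many characters $W\to\F_p^\ast$. If $T_p=C_p$, then the action of $W$ is such a character, there is a unique local datum, and the profile is zero unless $\theta_p^N=1$. In both cases the weights are found in expected time $(\log p)^{O(1)}$.

Finally, $2^{O(\omega)}=n^{o(1)}$ and $p_\ast\leq n^{1/2}$, and almost all integers satisfy $\omega\leq2\log\log n$ and $p_\ast\leq\log n$.
\end{proof}

\begin{example}
Suppose that all prime divisors of $n$ exceed $B$, so that $V=1$.

a) Let $n$ be squarefree. The case $T_p=1$ gives two terms: $I=\emptyset$ has weight $1$, and $I=\{(0,1)\}$ has weight $-1$. The case $T_p=C_p$ gives $\theta_p=1$ with weight $1/(p-1)$, and the other $\theta_p$ with total weight $(p-2)/(p-1)$. The second and fourth of these terms contribute only factors $1$ to the last product in \eqref{eqMain}, so they combine to one label of weight $-1/(p-1)$. We obtain the three labels of H\"older's formula from the introduction.

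b) Let $n=p^2q$ with $q\mid(p-1)$, and consider the non-nilpotent groups with Sylow subgroup $C_p^2$. Here $T_q=C_q$. There are two local data of rank $1$ at $p$, with $T_p=1$ and $T_p=C_p$, and each contributes $1$. In rank $2$, the pair $(\sigma,\theta_q)=(1,1)$ has $(q-1)(q-2)$ linkings, and the pair $((1\,2),-1)$ has $q-1$. The total is
\[2+\frac{(q-1)(q-2)+(q-1)}{2!\,(q-1)}=\frac{q+3}2,\]
in agreement with Cluster 2 in \cite[Table 1]{DEP}.
\end{example}

\subsection{Isomorphism testing}

The last step of the next proof is the tower-of-groups method of Babai \cite{Bab} and Furst-Hopcroft-Luks \cite{FHL}.

\begin{proof}[Proof of Theorem~\ref{thAlg}{\rm b)}]
We first compute the description of Section~\ref{secCount} for each of the two groups; here $E=1$ and $V=W$. The standard methods in \cite[Sections 8.3 and 8.7]{HEO} compute induced polycyclic sequences, normal closures, derived subgroups, and quotients. By solving linear equations, they also find complements to an elementary abelian normal subgroup and elements that conjugate one complement to another. With powers computed by repeated squaring, each of these tasks takes $(\log n)^{O(1)}$ operations.

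The group $G^\circ$ is the normal closure of the $\pi'$-parts of the elements of the polycyclic sequence, and $F=[G^\circ,G^\circ]$. We obtain $H$, $T$, a complement $W$, and the reduced $p$-extensions. Working down an elementary abelian series of the kernel of each extension, we find $\tilde T$, $Y_0$, and, for $p>B$, a lift of $W$ to $Y_0$.

Addition and bracket in $L$ are fixed group words with rational exponents, so we can compute an additive basis of $L$ and the matrices of all maps involved. The $L_i$ are found by factoring characteristic polynomials over $\F_{p^N}$ and lifting their roots to roots of unity. Discrete logarithms, taken to the same bases for both groups, turn the eigenvalues into elements of $T^\vee$. So for each $p\mid n$ with $p>B_0$ we have a local datum $x_p$ and its linking $(\chi_{p,i})_i$. The datum is given by a frame if $p>B$, and it has bounded size otherwise. We write $\chi_{p,i}^q$ for the component of $\chi_{p,i}$ in $T_q^\vee$, and mark the data of the second group $\bar G$ by a bar. We may assume that the sizes and ranks agree.

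By Lemma~\ref{lemLocal} and the proof of Proposition~\ref{propCF}, we have $G\cong\bar G$ if and only if there are an isomorphism $\alpha\colon W\to\bar W$, isomorphisms $\theta_q\colon T_q\to\bar T_q$ compatible with $\alpha$, and permutations $\sigma_q$ such that
\begin{align}
(\alpha,\theta_q)x_q&\cong\bar x_q^{\,\sigma_q}&&\text{for all }q,\label{eqIso1}\\
\theta_q\chi_{p,i}^q&=\bar\chi_{p,\sigma_p(i)}^{\,q}&&\text{for all }p\neq q\text{ and all }i.\label{eqIso2}
\end{align}
We try each of the boundedly many $\alpha$.

Let $X_q\leq T_q^\vee$ be generated by all $\chi_{p,i}^q$. Let $\mathcal C_q$ be the set of pairs $(\sigma_q,\eta_q)$ such that $\eta_q$ is the restriction to $X_q$ of a compatible $\theta_q$ satisfying \eqref{eqIso1}, and $\eta_q$ maps the multiset $\{\chi^q_{p,i}\}_i$ onto $\{\bar\chi^{\,q}_{p,i}\}_i$ for each $p\neq q$. Fewer than $k$ of the $\chi_{p,i}^q$ generate $X_q$, and each of them has at most $k$ possible images. So there are boundedly many candidates for the elements of $\mathcal C_q$. The existence of $\theta_q$ for a given candidate is a first-order condition on the two frames and the chosen generators and images. It is decided by Lemma~\ref{lemDef}b) if $q>B$, and by exhaustive search otherwise. Thus we can list each $\mathcal C_q$.

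It remains to decide whether some element of $\prod_q\mathcal C_q$ satisfies \eqref{eqIso2}. Define $\mathcal G_q$ like $\mathcal C_q$, but for $\bar G=G$ and $\alpha=1$. Then $\mathcal G_q$ is a group of bounded order, and it acts regularly on $\mathcal C_q$ unless $\mathcal C_q$ is empty. For fixed $p\neq q$, the solutions of \eqref{eqIso2} in $\mathcal C_p\times\mathcal C_q$ form the empty set or an orbit of a subgroup of $\mathcal G_p\times\mathcal G_q$, namely, the subgroup defined by \eqref{eqIso2} for $\bar G=G$.

Regard $\prod_q\mathcal G_q$ as a permutation group of degree $O(\log n)$, and impose these $O((\log n)^2)$ conditions one at a time. At each stage the solutions form the empty set or a coset, stored by a representative and generators. The next condition depends only on the image in the bounded set $\mathcal C_p\times\mathcal C_q$, so Sims' method computes the next coset in polynomial time. The groups are isomorphic if and only if the final set is non-empty for some $\alpha$.
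\end{proof}

\end{document}
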